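# How Much Is Almost Knowing Worth? The Exact Benchmark for Learning from Strategic Interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

Ananthakrishnan, Haghtalab, Podimata and Yang showed that a partially informed player can miss her Stackelberg value in every equilibrium between learning algorithms. Their example depends on the precision of her signal, and its normalized gap vanishes as the precision tends to one. We determine what such a player can obtain instead.

To each stage game we attach an explicit *residual value*. For every finitely supported prior, a sufficiently precise signal lets her approach this value in equilibrium, simultaneously in all games of the support. No larger benchmark has this property: every game lies in a two-game prior that holds her to its residual value at every precision below one. This identifies exactly the games in which her Stackelberg value survives a small informational disadvantage.

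We also obtain the largest possible separation. A single prior on two $2\times2$ games with utilities in $[0,1]$ has Stackelberg benchmark at least $1-\varepsilon$, yet every equilibrium pays her $\varepsilon$. This holds for every imperfect signal of hers and every precision of her opponent's signal.

## 1 Introduction

Can a player make up for missing information by interacting with someone who has it? Ananthakrishnan et al. [1] study this question in a meta-game whose actions are learning algorithms. They show that a fully informed player $\mathrm P_1$ attains his Stackelberg value in some pure Nash equilibrium (PNE). Their main impossibility result [1, Theorem 3.2] concerns his opponent $\mathrm P_2$. For each $p^\star<1$, there is a prior under which no PNE gives her the corresponding benchmark when her signal has precision at most $p^\star$.

In that construction, $\mathrm P_2$'s utilities span a range of order $1/(1-p^\star)$, while her shortfall is at most $3/2$. After normalization the gap is $O(1-p^\star)$. The result therefore leaves open whether, for a fixed prior, a nearly perfect signal is nearly as good as a perfect one. It also does not say which games are affected, or which benchmark should replace the Stackelberg value.

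**Setting and Contributions.** We answer these questions in the model of [1]. Let $v(G)$ be $\mathrm P_2$'s minimax value in the game $G$, and define

$$
r(G)=\sup_{x}\ \min_{y:\ U_2(x,y;G)\ge v(G)}U_1(x,y;G),
\qquad
\mathrm{ResVal}_2(G)=\max_{\mu:\ U_1(\mu;G)\ge r(G)}U_2(\mu;G).
$$

Here $x,y$ are mixed strategies and $\mu$ is a distribution over action pairs. The quantity $r(G)$ is Israeli's reputation bound [12]. The *residual value* $\mathrm{ResVal}_2(G)$ is the most that remains for $\mathrm P_2$ once $\mathrm P_1$ receives that bound.

- In Section 3 we prove that, for every game $G$, under full-information feedback,
$$
\inf_{\mathcal D:\ \mathcal D(G)>0}\ \liminf_{p_2\uparrow1}\ \sup_{\text{PNE }\pi}\ \liminf_{T\to\infty}\ \bar U_2^T(\pi;G)=\mathrm{ResVal}_2(G). \tag{1}
$$
The main work is the inequality "$\ge$". It holds for arbitrary finitely supported priors, including those under which $\mathrm P_2$ does not know her own utilities.

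- In Section 4 we strengthen [1, Theorem 3.2] so that one prior works for all $p_2<1$ and all $p_1\in[0,1]$, with a normalized gap arbitrarily close to $1$. This holds under both feedback models, whether or not the algorithms know the horizon.

### 1.1 Related Works

**Learning against strategic opponents.** The closest work is [1]. Albert et al. [2] and Arunachaleswaran, Collina and Schneider [3] study a learner who can commit to her algorithm against an opponent of unknown type. We borrow the view of an algorithm as a menu of outcomes from [3]. Our learner cannot commit, so she must be willing to honor her menu.

**Repeated games with incomplete information.** Hart [10] characterized undiscounted equilibria with one-sided information, and Shalev [14] simplified the characterization when players know their own utilities. In the latter setting, Israeli [12] showed that the most profitable doubt for $\mathrm P_1$ to sow is that the game is zero-sum, and that this doubt earns him $r(G)$. See also [11]. For $p_2=0$ with observed actions, Theorem 3.2 and Proposition 3.3(a) below are essentially due to Shalev and Israeli, and we extend them to private signals.

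Theorem 3.1 lies outside their setting, because $\mathrm P_2$ has private information and may not know her own utilities. Private beliefs of this kind change the classical theory even in zero-sum games [15]. Our construction combines Blackwell approachability [4], cross-checking of correlated reports in the spirit of Crémer and McLean [5], and randomized imitation as in reputation models [13].

**Reputation with equal patience.** Cripps and Thomas [7] prove reputation bounds without discounting. Such bounds can fail under equal discounting [8], but Cripps, Dekel and Pesendorfer [6] recover them in games of strictly conflicting interests. The example in Section 4 uses their structure. Our proof also accommodates private signals, approximate equilibria, and a strategic type in place of an automaton.

## 2 Model and Preliminaries

**Games and signals.** The players have finite action sets $\mathcal A_1,\mathcal A_2$, each with at least two elements. Nature draws $G$ from a commonly known prior $\mathcal D$ with finite support $\mathcal G$. Player $i$ privately receives a signal $s_i$. It equals $G$ with probability $p_i$ and is otherwise a fresh draw from $\mathcal D$. The signals are independent given $G$. By Bayes' rule,

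$$
\Pr(G=k\mid s_2=\sigma)=p_2\mathbf 1\{k=\sigma\}+(1-p_2)\mathcal D(k). \tag{2}
$$

Unlike [1], we allow weakly dominated actions.

**Repeated play.** In round $t$ the players simultaneously choose mixed strategies $x^t,y^t$, possibly at random. Player $i$ observes $U_i(x^t,y^t;G)$. Under *full-information feedback* each player also observes the opponent's mixed strategy, and under *bandit feedback* they do not. An algorithm maps a player's signal and observations to a distribution over the next mixed strategy.

For a pair of algorithms $\pi$, let $\bar U_i^T(\pi;G)$ be the expected average utility over $T$ rounds. Replacing $G$ by $\mathcal D$ in any quantity denotes its expectation over $G\sim\mathcal D$.

**Equilibrium.** A pair $\pi$ is a PNE if, for each $i$ and every algorithm $\pi_i'$,

$$
\limsup_{T\to\infty}\big(\bar U_i^T(\pi_i',\pi_{-i};\mathcal D)-\bar U_i^T(\pi;\mathcal D)\big)\le0 .
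$$

By default, algorithms do not depend on $T$. In the *horizon-aware* variant, both the algorithms and the deviations may depend on $T$.

**Stackelberg value.** $\mathrm{StackVal}_2(G)$ is the maximum of $U_2(x,y;G)$ over pairs in which $x$ is a best response to $y$.

## 3 Interactions with a fully informed $\mathrm P_1$

Throughout this section $p_1=1$. We state the results first and then sketch the arguments. Complete proofs are in the appendix.

**Theorem 3.1 (The residual value is approachable for all $\mathcal D$).** *Assume full-information feedback. For every prior $\mathcal D$ and every $\varepsilon>0$ there is $p_0<1$ such that, for every $p_2\ge p_0$, some PNE $\pi$ satisfies*

$$
\lim_{T\to\infty}\bar U_2^T(\pi;G)\ \ge\ \mathrm{ResVal}_2(G)-\varepsilon\qquad\text{for all }G\in\mathcal G .
$$

*At horizon $T$, no deviation from $\pi$ gains more than $O(T^{-1/2})$. Thus $\pi$ is also a horizon-aware PNE.*

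A *zero-sum twin* of $G=(U_1,U_2)$ is a game $G^\circ=(c-U_2,U_2)$, where $c$ is a constant.

**Theorem 3.2 (No larger benchmark is approachable).** *Suppose all games in $\mathcal G$ have the same $U_2$, and $\mathcal G$ contains a zero-sum twin of them. Under either feedback model, for every $p_2<1$, every PNE $\pi$ and every $G\in\mathcal G$,*

$$
\liminf_{T\to\infty}\bar U_1^T(\pi;G)\ge r(G),\qquad
\limsup_{T\to\infty}\bar U_2^T(\pi;G)\le \mathrm{ResVal}_2(G).
$$

Together these theorems prove (1). When $\mathrm P_2$ knows her own utilities, the bound is attained exactly at every precision.

**Proposition 3.3.** *Assume full-information feedback, and suppose all games in $\mathcal G$ have the same $U_2$, with minimax value $v$. Let $p_2\in[0,1]$.*

*(a) For each $G\in\mathcal G$, some PNE gives $\mathrm P_2$ limiting utility $\mathrm{ResVal}_2(G)$ in $G$ and at least $v$ in every other game.*

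*(b) Some PNE gives her limiting expected utility at least $p_2\,\mathrm{ResVal}_2(\mathcal D)+(1-p_2)v$.*

**Corollary 3.4 (When the Stackelberg value survives).** *Assume full-information feedback. Every game $G$ satisfies exactly one of the following.*

1. *$\mathrm{ResVal}_2(G)\ge\mathrm{StackVal}_2(G)$. Then, under every prior containing $G$, there are PNE giving $\mathrm P_2$ at least $\mathrm{StackVal}_2(G)-o(1)$ in $G$ as $p_2\uparrow1$.*
2. *$\mathrm{ResVal}_2(G)<\mathrm{StackVal}_2(G)$. Then, under every prior with support $\{G,G^\circ\}$ and for every $p_2<1$, her best PNE falls short of $\mathrm{StackVal}_2(\mathcal D)$ by exactly $\mathcal D(G)\big(\mathrm{StackVal}_2(G)-\mathrm{ResVal}_2(G)\big)$.*

*Proof.* The first case follows from Theorem 3.1. For the second, the minimax theorem gives $r(G^\circ)=c-v(G)$ and $\mathrm{ResVal}_2(G^\circ)=\mathrm{StackVal}_2(G^\circ)=v(G)$. Now apply Theorem 3.2 and Proposition 3.3(a). ∎

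**Example 3.5.** Let $U_1=\mathrm{diag}(1,\varepsilon)$ and $U_2=\mathrm{diag}(\varepsilon,1)$ with $0<\varepsilon<1/2$. Then $\mathrm{StackVal}_2=1$ and $v=\varepsilon/(1+\varepsilon)$. Taking $x$ to be the first row gives $r\ge1/(1+\varepsilon)\ge1-\varepsilon$. Since $U_1+U_2\le1+\varepsilon$, we get $\mathrm{ResVal}_2\le2\varepsilon$. Neither this game nor its twin has a weakly dominated action. So a gap close to $1$, uniform over $p_2<1$, also occurs under the standing assumption of [1].

### 3.1 Proof sketches

*Sketch for Theorem 3.2.* Since $\mathrm P_2$ observes her utility and can switch to her maximin strategy at any time, she earns at least $v$ in each game separately. In the twin, $\mathrm P_1$ can try any strategy $x$ for a long time, and keep it only if she is earning less than $v$. This deviation must be unprofitable. Hence her long-run reply to $x$ earns at least $v$ under every signal possible in the twin, which for $p_2<1$ means every signal. He can exploit the same replies in $G$.

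*Sketch for Theorem 3.1.* With signal $s$, $\mathrm P_2$ would like to offer a menu that holds $\mathrm P_1$ close to $r(s)$. There are three obstacles.

First, her threats may involve replies that fall below her minimax value in another game $k$. In that game, $\mathrm P_1$ may provoke those replies while keeping her feedback identical to that of $s$. We let $\mathrm P_1$ in game $s$ imitate this behavior with small probability. A precise signal then makes her willing to continue.

Second, he must be exactly indifferent about imitating. A fixed-point argument adjusts the menus to achieve this.

Third, she could claim a false signal and later abandon the outcomes she dislikes. We add a cautious report, after which every outcome gives her at least her minimax value. Her report is simultaneous with his first move, which lets us calibrate its utility so that each signal prefers its prescribed report.

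## 4 Interactions with an arbitrarily informed $\mathrm P_1$

We now allow any $p_1$. Fix $\varepsilon\in(0,1/2)$ and consider the following games, where $\mathrm P_1$ chooses the row.

$$
G_1:\ \begin{array}{c|cc} & C & D\\\hline A & 0.3,\ \varepsilon & 0,\ 0\\ B & 0.2,\ 2\varepsilon & 0.1,\ 1\end{array}
\qquad\qquad
G_2:\ \begin{array}{c|cc} & C & D\\\hline A & 1,\ \varepsilon & 1,\ 0\\ B & 0.9,\ 2\varepsilon & 0.9,\ 1\end{array}
$$

Let $\mathcal D(G_1)=1-\varepsilon$ and $\mathcal D(G_2)=\varepsilon$. Committing to $D$ earns $\mathrm P_2$ utility $1$ in $G_1$, so $\mathrm{StackVal}_2(\mathcal D)\ge1-\varepsilon$. Her minimax value is $\varepsilon$.

**Theorem 4.1 (The largest possible separation).** *Let $p_1\in[0,1]$ and $p_2\in[0,1)$. Under either feedback model, with or without horizon-aware algorithms, a PNE exists, and every PNE $\pi$ satisfies*

$$
\lim_{T\to\infty}\bar U_2^T(\pi;G_1)=\lim_{T\to\infty}\bar U_2^T(\pi;G_2)=\varepsilon .
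$$

The gap is at least $1-2\varepsilon$, and with utilities in $[0,1]$ no gap can exceed $1$. The case $p_1=1$ strengthens [1, Theorem 3.2]. The case $p_1<1$ strengthens the proposition in [1, Section 4].

*Proof sketch.* It suffices to show that play concentrates on $(A,C)$ in $G_2$, since $\mathrm P_1$ can imitate that play in $G_1$. With a known horizon, $\mathrm P_2$ might resist for a constant fraction of the time in the hope that he concedes. We index her remaining resistance by the likelihood ratio $u$ of $G_1$ to $G_2$. The equilibrium conditions bound it by a constant times its own integral over $[0,u]$, so Grönwall's inequality forces it to vanish.

## 5 Discussion

The residual value is the largest game-by-game benchmark that an almost perfectly informed player can approach under every prior. Three questions remain open.

**A fixed prior and precision.** The threshold $p_0$ in Theorem 3.1 depends on $\mathcal D$. We do not characterize all equilibrium utilities for a general pair $(\mathcal D,p_2)$.

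**Weaker feedback.** Both impossibility theorems hold under bandit feedback. Our constructions use observed mixed strategies and exact utilities, as in the main model of [1]. The right benchmark under weaker feedback may be smaller.

**Known horizons.** Theorems 3.1 and 4.1 cover horizon-aware algorithms, but Theorem 3.2 does not. The discounted results of [8] suggest that knowing the horizon raises the benchmark in some games.

## A Constructing equilibria

### A.1 Contracts and punishments

Rescale utilities to $[0,1]$ and let $n=|\mathcal G|$. For $k\in\mathcal G$, write $U^k=U_1(\cdot;k)$, $V^k=U_2(\cdot;k)$, $v_k=v(k)$ and $r_k=r(k)$.

A *contract* is a distribution $\mu$ over action pairs. Unless stated otherwise, playing $\mu$ means following a fixed sequence of pure action pairs whose counts in the first $t$ terms are within $O(1)$ of $t\mu$. Define

$$
I_k=\{\mu:V^k(\mu)\ge v_k\},\qquad m_k=\max_{I_k}U^k,\qquad F_k(u)=\max\{V^k(\mu):U^k(\mu)\ge u\}.
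$$

Then $r_k\le m_k$ and $\mathrm{ResVal}_2(k)=F_k(r_k)\ge F_k(m_k)\ge v_k$. Let $\mu_k$ attain $F_k(r_k)$ and let $\bar\mu_k$ attain $F_k(m_k)$. Both lie in $I_k$. Hence $U^k(\bar\mu_k)=m_k$, and $a_k:=U^k(\mu_k)$ lies in $[r_k,m_k]$.

Write $k\approx j$ if $V^k=V^j$, and $k\sim_x j$ if $V^k(x,\cdot)=V^j(x,\cdot)$. The set $X_{kj}=\{x:k\sim_xj\}$ is the intersection of the simplex with a linear subspace. Call $x$ *revealing* if $\sim_x$ equals $\approx$. Almost every $x$ is revealing.

Suppose $\mathrm P_2$ draws $y$ from a density while $\mathrm P_1$ plays $x$. A nonzero linear functional vanishes on a null subset of the simplex. So, almost surely, the games consistent with her observed utility form exactly the $\sim_x$-class of the true game.

Let $y_s(x)$ attain the inner minimum in the definition of $r_s$. For $u\ge r_s$ and $k\approx s$, define the menu and its value by

$$
M_s(u)=\{\mu\in I_s:U^s(\mu)\le u\},\qquad \Phi_{ks}(u)=\max_{M_s(u)}U^k .
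$$

The menu contains $x\otimes y_s(x)$ for every $x$. Therefore

$$
r_k\le\Phi_{ks}(u)\le m_k,\qquad\text{and}\qquad\Phi_{ss}(u)=u\ \text{ for }u\in[r_s,m_s]. \tag{3}
$$

The function $\Phi_{ks}$ is concave, hence continuous on $(r_s,\infty)$. Taking $x$ to be a minimax strategy against $\mathrm P_2$ gives a contract $z_s=x\otimes y_s(x)\in M_s(r_s)$ with $V^s(z_s)=v_s$.

**Lemma A.1 (Punishment).** *Let $S\subseteq\mathcal G$ and $q\in[0,1]^S$. Suppose that for every $x$ and every $\sim_x$-class $E$ of $S$, some $y$ satisfies $U^k(x,y)\le q_k$ for all $k\in E$. Then $\mathrm P_2$ has an algorithm that, in every game $k\in S$ and for all $T$, almost surely holds $\mathrm P_1$'s total utility to $Tq_k+O(\sqrt T)$.*

We call such thresholds $q$ *enforceable on $S$*.

*Proof.* We use the quadratic potential of [4, 9], with restarts. $\mathrm P_2$ maintains the set $S'\subseteq S$ of games consistent with her feedback. She also keeps counters $(c_j)_{j\in S'}$, reset to zero whenever $S'$ shrinks.

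Let $X$ be the compact convex set of $x$ for which all games in $S'$ are $\sim_x$-equivalent. By the hypothesis and the minimax theorem, some $\bar y$ satisfies

$$
\sum_{j\in S'}c_j^+\big(U^j(x,\bar y)-q_j\big)\le0\qquad\text{for all }x\in X.
$$

If $X$ is empty, $\bar y$ is arbitrary. In round $t$ she plays $(1-1/t)\bar y+\tilde y/t$, with $\tilde y$ uniform on the simplex. She then adds $U^j(x^t,\bar y)-q_j$ to each $c_j$.

If $x^t\notin X$, then $S'$ shrinks almost surely. Otherwise $\sum_j(c_j^+)^2$ grows by at most $n$. The true game $k$ is never removed. There are at most $n$ phases, and each contributes at most $\sqrt{nT}+1$ to $\sum_t(U^k(x^t,\bar y^t)-q_k)$. The perturbations add $O(\log T)$. ∎

In particular, on the $\approx$-class of $s$, the thresholds $\Phi_{ks}(a_s)$ are enforceable using $y_s(x)$. The thresholds $m_k$ are enforceable using a best response to $x$.

### A.2 Proof of Proposition 3.3

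For $j,s\in\mathcal G$, choose $c_{js}\in M_s(a_s)$ attaining $\Phi_{js}(a_s)$, with $c_{ss}=\mu_s$. Partition each player's simplex so that every mixed strategy names a game.

In round 1, $\mathrm P_2$ names some $s$. In round 2, $\mathrm P_1$ names the true game $j$. They then play $c_{js}$. If he departs from it, she enforces the thresholds $\Phi_{ks}(a_s)$. If she departs, he holds her to $v$.

In game $k$, neither a false name nor a departure earns him more than $\Phi_{ks}(a_s)+O(T^{-1/2})$. Every contract gives her at least $v$, so departing gains her at most $O(1/T)$.

For (a), ignore round 1 and fix $s=G$. For (b), let her name an $s$ that maximizes her expected contract utility given her signal. Naming the signal itself already gives the claimed bound. ∎

### A.3 Proof of Theorem 3.1

Write $p=p_2$ and $\delta=1-p$. It suffices to obtain a loss of at most $2\varepsilon$ for $\varepsilon<1/3$. We will choose a small $\eta>0$, and then take $\delta$ sufficiently small in terms of $\eta$. Constants in $O(\cdot)$ depend only on $\mathcal D$ and $\varepsilon$.

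Call $s$ an *anchor* if $F_s(r_s)>F_s(m_s)$. For an anchor we have $a_s<m_s$, and we set

$$
h_s=(1-\varepsilon)a_s+\varepsilon m_s,\qquad f_s=(1-\varepsilon)F_s(r_s)+\varepsilon F_s(m_s).
$$

These are the players' target utilities in $s$. Fix $\theta\in(0,1)$ such that $J_s:=[h_s-\theta,h_s+\theta]\subseteq[a_s+\theta,m_s]$ for every anchor.

A *report* $\rho$ of $\mathrm P_2$ is an anchor or the symbol $0$. Her prescribed report is her signal if that is an anchor, and $0$ otherwise. Let $\alpha_k(\rho)$ be the probability that the prescribed report is $\rho$ in game $k$.

#### Step 1: Contracts that conceal the game

Fix an anchor $s$, and let $b_s(x)$ be a best response to $x$ under $V^s$. For $u\in J_s$, define

$$
y_{s,u}(x)=\lambda b_s(x)+(1-\lambda)y_s(x),
$$

where $\lambda\in[0,1]$ is maximal subject to $U^s(x,y_{s,u}(x))\le u$. Then $x\otimes y_{s,u}(x)\in M_s(u)$, and either $\lambda=1$ or the constraint is tight. Since $U^s(x,y_s(x))\le u-\theta$, we have $\lambda\ge\theta$, and $\lambda$ is $(1/\theta)$-Lipschitz in $u$.

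Let $R_{ks}(u)$ be the closure of $\{(x,y_{s,u}(x)):x\in X_{ks}\}$. When this set is nonempty, the Lipschitz bound shows that $\max_{R_{ks}(u)}U^k$ is continuous in $u$.

Let $d>0$ be $\theta$ times the smallest positive difference between two of the numbers $v_k$. If they are all equal, put $d=1$.

**Claim A.2.** *If $(x,y)\in R_{ks}(u)$ and $U^k(x,y)>m_k$, then $U^s(x,y)=u$ and $V^s(x,y)\ge v_s+d$.*

*Proof.* We have $x\otimes y\notin I_k$ and $x\in X_{ks}$, so

$$
v_s\le V^s(x,y)=V^k(x,y)<v_k\le\max_bV^s(x,b).
$$

Thus $y$ is not a best response to $x$. Any sequence from the defining set that converges to $(x,y)$ therefore eventually has $\lambda<1$. This gives $U^s(x,y)=u$. Since $\lambda\ge\theta$ along the sequence,

$$
V^s(x,y)\ge v_s+\theta\big(\max_bV^s(x,b)-v_s\big)\ge v_s+\theta(v_k-v_s)\ge v_s+d. \qquad∎
$$

#### Step 2: Menus and indifference

Choose a finite set $\Xi$ of mixed strategies that realizes each of the finitely many relations $\sim_x$. For $\xi\in\Xi$ and levels $u_{s\xi}\in J_s$, put

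$$
w_k(\xi,\rho)=
\begin{cases}
\Phi_{ks}(u_{s\xi}) & \text{if }\rho=s\approx k,\\
\max\{m_k,\ \max_{R_{ks}(u_{s\xi})}U^k\} & \text{if }\rho=s\not\approx k\text{ and }k\sim_\xi s,\\
m_k&\text{otherwise.}
\end{cases}
$$

The thresholds $w(\xi,\rho)$ are enforceable on each $\sim_\xi$-class $S$. To see this, let $E$ be a $\sim_x$-class of $S$. If $\rho=s\in E$, use $y_{s,u_{s\xi}}(x)$. Otherwise no game in $E$ falls under the first case, so $w_k\ge m_k$ on $E$, and a common best response to $x$ works.

Let $H_k(\xi)=\sum_\rho\alpha_k(\rho)w_k(\xi,\rho)$. We choose the levels so that

$$
H_s(\xi)=h_s\quad\text{and}\quad|u_{s\xi}-h_s|\le\delta/p\qquad\text{for all anchors }s\text{ and all }\xi\in\Xi. \tag{4}
$$

By (3), $w_s(\xi,s)=u_{s\xi}$. For fixed $\xi$, the equalities in (4) therefore read

$$
u_{s\xi}=\frac{h_s-\sum_{\rho\ne s}\alpha_s(\rho)w_s(\xi,\rho)}{\alpha_s(s)} .
$$

The right side is continuous in the levels. It lies within $\delta/p$ of $h_s$, because $\alpha_s(s)\ge p$. For $\delta/p\le\theta$, Brouwer's theorem on $\prod_sJ_s$ gives a solution.

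Let $c_k(\xi,\rho)$ be a contract attaining the maximum that defines $w_k(\xi,\rho)$. In the second and third cases, choose $\bar\mu_k$ whenever $w_k=m_k$.

Call $k$ *hidden* at $(\xi,\rho)$ if $w_k>m_k$. Then $\rho$ is an anchor $s$ and $c_k$ is a pair $(x,y)\in R_{ks}(u_{s\xi})$. Such a contract is played by repeating that mixed pair. If $k$ is not hidden, then $c_k\in I_k$. In all cases $w_k\ge r_k$, so

$$
V^k(c_k(\xi,\rho))\le F_k(r_k). \tag{5}
$$

For each $(\xi,\rho)$, assign to every game $k$ a mixed strategy $\omega_k$, its *message*.

- If $k$ is not hidden, choose $\omega_k$ revealing.
- If $k$ is hidden and $\rho=s$, choose $\omega_k\in X_{ks}$ such that, for every $j$, $\omega_k\in X_{js}$ implies $X_{ks}\subseteq X_{js}$.

The second requirement excludes only finitely many lower-dimensional subsets of $X_{ks}$. The messages can be chosen distinct, except when several hidden games have the same singleton set $X_{ks}$. Those games have the same singleton $R_{ks}(u_{s\xi})$. So a message always determines its contract.

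#### Step 3: Deals

For each anchor $j$, choose a distinct revealing strategy outside $\Xi$. Playing it in round 1 *proposes deal $j$*. A deal specifies a contract for every report. We first need contracts for reports that contradict the proposal.

**Claim A.3.** *For distinct anchors $j\approx s$, there is $\nu_{js}\in I_j$ with*

$$
U^j(\nu_{js})\ge\Phi_{js}(a_s),\qquad U^s(\nu_{js})<h_s,\qquad V^j(\nu_{js})<f_j .
$$

*Proof.* Let $\mu\in M_s(a_s)$ attain $\Phi_{js}(a_s)$. If $U^j(\mu)=m_j$, then $V^j(\mu)\le F_j(m_j)<f_j$, and we take $\nu_{js}=\mu$. Otherwise consider

$$
\nu=(1-\varepsilon')\big((1-\zeta)\mu+\zeta z_s\big)+\varepsilon'\bar\mu_j .
$$

For $\varepsilon'=\varepsilon$ and small $\zeta>0$, we have $U^j(\nu)>U^j(\mu)$. We also have $V^j(\nu)<f_j$, because $V^j(\mu)\le F_j(r_j)$ by (3) and $V^j(z_s)=v_j<F_j(r_j)$. Both strict inequalities persist for $\varepsilon'$ slightly below $\varepsilon$. For such $\varepsilon'$, $U^s(\nu)\le(1-\varepsilon')a_s+\varepsilon'm_s<h_s$. ∎

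These contracts do not depend on $\eta$ or $\delta$.

Let $z_j'$ be a mixture of $z_j$ and $\bar\mu_j$ with $U^j(z_j')=a_j$. Then $z_j'\in M_j(a_j)$ and $V^j(z_j')\le F_j(m_j)<V^j(\mu_j)$. Deal $j$ is defined by the following table. All its thresholds are enforceable on the $\approx$-class of $j$.

| Report $\rho$ | Contract $o_j(\rho)$ | Threshold for $k\approx j$ |
|---|---|---|
| $j$ or $0$ | $(1-\beta_j)\big((1-\kappa_{j\rho})\mu_j+\kappa_{j\rho}z_j'\big)+\beta_j\bar\mu_j$ | $\Phi_{kj}(a_j)$ |
| $s\approx j$, $s\ne j$ | $\nu_{js}$ | $\Phi_{ks}(a_s)$ |
| $s\not\approx j$ | $\bar\mu_j$ | $m_k$ |

Each contract lies in $I_j$ and gives $\mathrm P_1$ at least his threshold in game $j$. In the first row his utility in game $j$ is $(1-\beta_j)a_j+\beta_jm_j$, whatever the value of $\kappa_{j\rho}\in[0,1]$. We can therefore choose $\beta_j=\varepsilon+O(\delta)\in[0,1/2]$ so that

$$
\sum_\rho\alpha_j(\rho)\,U^j(o_j(\rho))=h_j. \tag{6}
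$$

The numbers $\kappa_{j\rho}$ are fixed in the next step.

#### Step 4: The algorithms

Partition $\Delta(\mathcal A_2)$ into regions of positive volume, one for each report.

- **Round 1.** $\mathrm P_2$ draws her strategy uniformly from the region of her prescribed report. In an anchor game $j$, $\mathrm P_1$ proposes deal $j$ with probability $1-\eta$, and otherwise plays a uniform element of $\Xi$. In a non-anchor game $k$, he plays a fixed $\xi$ maximizing $H_k$.
- **Round 2.** $\mathrm P_2$ draws her strategy uniformly from the simplex. After a deal, $\mathrm P_1$'s move is ignored. After $(\xi,\rho)$ in game $k$, he sends $\omega_k$, with one exception. If $k=\rho$, he chooses uniformly among $\omega_k$ and the messages of the hidden games.
- **Later rounds.** They play the contract specified by the deal or message. If $\mathrm P_2$ departs from it, $\mathrm P_1$ holds her to her minimax value in the true game forever.

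$\mathrm P_2$ accepts deal $j$ or message $\omega_j$ exactly when game $j$ is consistent with her feedback. If $\mathrm P_1$ breaks an accepted deal, she enforces that deal's thresholds. After any other unrecognized move, rejected move or broken contract, she enforces $w(\xi,\rho)$ on the class identified in round 1. Here $\xi=x^1$ if $x^1\in\Xi$, and otherwise $\xi\in\Xi$ is chosen so that $\sim_\xi$ equals $\sim_{x^1}$. All prescribed moves of $\mathrm P_1$ are accepted.

Let $W_k(\rho)$ be $\mathrm P_2$'s expected contract utility in game $k$ after report $\rho$. For a non-anchor $k$, (5) gives $W_k(0)=F_k(r_k)\ge W_k(s)$ for every anchor $s$. Define

$$
L_s=\sum_{k\text{ non-anchor}}\mathcal D(k)\big(W_k(0)-W_k(s)\big)+\sum_{k\text{ anchor},\ k\ne s}\mathcal D(k)\ \in[0,1].
$$

This number does not depend on the $\kappa$'s.

When $\kappa_{ss}=\kappa_{s0}=0$, both $W_s(s)$ and $W_s(0)$ equal $f_s+O(\eta+\delta)$. Each decreases linearly in its own $\kappa$, at a rate bounded away from zero. We can therefore choose $\kappa_{ss},\kappa_{s0}=O(\eta+\delta)$ in $[0,1]$ so that

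$$
W_s(s)-W_s(0)=\delta L_s/p,\qquad W_s(s),\,W_s(0)=f_s+O(\eta+\delta). \tag{7}
$$

$\mathrm P_2$'s limiting utility is at least $pF_k(r_k)$ in a non-anchor game $k$, and at least $pW_k(k)$ in an anchor game. Since $f_k\ge F_k(r_k)-\varepsilon$, both are at least $F_k(r_k)-2\varepsilon$ for small $\eta$ and $\delta$.

It remains to check incentives. We omit additive errors that are $O(T^{-1/2})$ uniformly over deviations.

#### Step 5: Incentives of $\mathrm P_1$

Fix the true game $k$. His prescribed play earns $\max_\xi H_k(\xi)$. For a non-anchor this holds by definition. For an anchor it follows from (4), (6) and Claim A.2, which shows that imitating a hidden game after report $k$ pays exactly $u_{k\xi}=w_k(\xi,k)$.

*Deviations without an accepted deal.* Let $\xi$ be associated with his first move as in Step 4. Punishment pays at most $w_k(\xi,\rho)$. The same bound holds for the contract of any accepted message $\omega_j$.

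- If $j$ is not hidden, acceptance implies $k\approx j$. When $\rho=s\approx j$, the contract lies in $M_s(u_{s\xi})$, so it pays at most $w_k$. Otherwise it lies in $I_k$ and pays at most $m_k\le w_k$.
- If $j$ is hidden and $\rho=s$, acceptance implies $k\sim_\xi s$ and $\omega_j\in X_{ks}$. Hence $X_{js}\subseteq X_{ks}$. The contract thus lies in $R_{ks}(u_{s\xi})$, and also in $M_s(u_{s\xi})$. It pays at most $w_k$ whether or not $k\approx s$.

The report is simultaneous with his first move, so such a deviation earns at most $H_k(\xi)$.

*Deviations with an accepted deal $j$.* Acceptance implies $k\approx j$. After each report he earns at most the larger of his contract utility and his threshold.

- If $k=j$, the total is at most $h_k$ by (6).
- Suppose $k\ne j$ is an anchor. With probability at least $p$ the report is $k$, and he earns at most $\max\{U^k(\nu_{jk}),a_k\}$. This is a constant smaller than $h_k$, so the total is below $h_k$ for small $\delta$.
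- Suppose $k$ is not an anchor, and fix any $\xi$. After a report $s\notin\{0,j\}$ he earns at most $w_k(\xi,s)$. For $s\approx j$ this uses $\nu_{js}\in M_s(u_{s\xi})$, which holds for small $\delta$ by (4) and Claim A.3. After report $0$ or $j$ he earns at most
$$
(1-\beta_j)\Phi_{kj}(a_j)+\beta_jm_k\le\tfrac12\big(w_k(\xi,j)+w_k(\xi,0)\big).
$$
Since $\alpha_k(0)\ge p\ge\alpha_k(j)$ and $w_k(\xi,0)=m_k\ge w_k(\xi,j)$, the total is at most $H_k(\xi)$.

#### Step 6: Incentives of $\mathrm P_2$

Fix a deviation and a horizon, and condition on her signal and report. Condition also on the game $k$ and on $\mathrm P_1$'s first two moves, which determine a contract $c$. Let $e$ be the expected fraction of rounds after she first breaks $c$. Her utility is then at most $(1-e)V^k(c)+ev_k$. So breaking a contract can help only in a hidden game. In particular, it never helps after report $0$.

Suppose she reports an anchor $s$, and $k$ is hidden at $(\xi,s)$. The strategies $\xi$, $\omega_k$ and the first component of $c_k$ all lie in $X_{ks}$. Following the moves $(\xi,\omega_k)$, her observations in games $k$ and $s$ therefore coincide up to and including the round in which she first breaks the contract. Hence $e$ is the same in both games.

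Let $e^*$ be the largest $e$ over these pairs of moves, with $e^*=0$ if there are none. In game $s$, each such pair has probability at least $\eta/(n|\Xi|)$. Put $g=\eta d/(n|\Xi|)$.

Choose $\gamma\in(0,1)$, independent of $\eta$ and $\delta$, such that $V^k(o_k(s))\le f_k-2\gamma$ for all distinct anchors $k,s$. This is possible by Claim A.3 and because $F_k(m_k)<f_k$. For small $\eta$ and $\delta$, her utility after report $s$ is at most

$$
\begin{cases}
W_s(s)-ge^* & \text{in game }s,\\
W_k(0)-(1-e^*)\big(W_k(0)-W_k(s)\big)&\text{in a non-anchor game }k,\\
\min\{W_k(k),W_k(0)\}-\gamma&\text{in an anchor game }k\ne s.
\end{cases} \tag{8}
$$

The first line uses Claim A.2. The second uses $v_k\le W_k(0)$. For the third, deal $k$ is proposed with probability $1-\eta$, so she earns at most $f_k-2\gamma+\eta$, and (7) applies. In addition, her utility in any game $k$ is at most $W_k(s)+e^*$.

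We now average over games using the posterior (2).

*Her signal is an anchor $s$.* There are three possibilities.

- Reporting $s$ and then deviating gains at most $(-pg+\delta)e^*\le0$.
- Reporting another anchor gains at most $-p\gamma+\delta\le0$.
- By (7), reporting $0$ gains at most
$$
-\delta L_s+\delta\sum_k\mathcal D(k)\big(W_k(0)-W_k(s)\big)\le0 .
$$

*Her signal is a non-anchor $\sigma$.* Compare reporting an anchor $s$ with her prescribed play. By (8), her loss in game $\sigma$ is nonnegative. By (7), (8) and $L_s\le1$, her loss averaged over $\mathcal D$ is at least

$$
\mathcal D(s)ge^*+(1-e^*)\gamma L_s-\frac{\delta L_s}{p}\ \ge\ \Big(\min\{\mathcal D(s)g,\gamma\}-\frac\delta p\Big)L_s\ \ge\ 0
$$

for small $\delta$. By (2), her expected loss is nonnegative.

Thus neither player gains more than $O(T^{-1/2})$ by deviating. ∎

## B Impossibility proofs

### B.1 Proof of Theorem 3.2

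**Lemma B.1.** *Let $(Z_T)$ be uniformly bounded and adapted to a filtration $(\mathcal F_T)$. Suppose $\liminf_T\mathbb E[(Z_T-v)\mathbf 1_E]\ge0$ for every $t$ and every $E\in\mathcal F_t$. Then the same inequality holds for every event $E$.*

*Proof.* We have $\mathbb E[(Z_T-v)\mathbf 1_E]=\mathbb E[(Z_T-v)\Pr(E\mid\mathcal F_\infty)]$. By martingale convergence, $\Pr(E\mid\mathcal F_\infty)$ is an $L^1$-limit of nonnegative simple functions, each measurable with respect to some $\mathcal F_t$. The inequality holds for each of these functions. It passes to the limit because $(Z_T)$ is uniformly bounded. ∎

Below, $Z_T=\frac1T\sum_{t\le T}U_2(x^t,y^t)$.

**Lemma B.2.** *Suppose all games have the same $U_2$, with minimax value $v$. For any precisions and either feedback model, every PNE $\pi$ satisfies $\liminf_T\bar U_2^T(\pi;G)\ge v$ for all $G\in\mathcal G$.*

*Proof.* Let $\mathcal F_t$ be $\mathrm P_2$'s information after round $t$. She observes her utilities, so $(Z_T)$ is adapted. Given $E\in\mathcal F_t$, she can switch to her maximin strategy after round $t$ on $E$. This gains at least $\mathbb E[(v-Z_T)\mathbf 1_E]-O(t/T)$. The PNE condition therefore gives the hypothesis of Lemma B.1. Apply that lemma to the event that the game is $G$. ∎

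Now let $\pi$ be a PNE under the hypotheses of Theorem 3.2. By Lemma B.2,

$$
\limsup_T\bar U_1^T(\pi;G^\circ)\le c-v. \tag{9}
$$

Fix $x$, and consider the process in $G^\circ$ in which $\mathrm P_1$ always plays $x$ against $\pi_2$. Let $\mathcal F_t$ now be his information. He observes $c-U_2$, so $(Z_T)$ is again adapted.

For $E\in\mathcal F_t$, consider the following deviation, used only in $G^\circ$. He plays $x$ for $t$ rounds. He then continues with $x$ on $E$, and otherwise switches to his minimax strategy. In $G^\circ$ this earns at least

$$
c-v+\mathbb E[(v-Z_T)\mathbf 1_E]-O(t/T).
$$

By (9) and the PNE condition, the hypothesis of Lemma B.1 holds.

Since $p_2<1$, every signal $\sigma\in\mathcal G$ has positive probability in $G^\circ$. Let $\bar y_\sigma^T$ be $\mathrm P_2$'s expected average strategy against constant $x$, given signal $\sigma$. Lemma B.1 applied to $\{s_2=\sigma\}$ gives $\liminf_TU_2(x,\bar y^T_\sigma)\ge v$.

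Her feedback is the same in all games, so $\bar y_\sigma^T$ does not depend on the game. Always playing $x$ in $G$ therefore earns $\mathrm P_1$ at least

$$
\min\{U_1(x,y;G):U_2(x,y)\ge v\}-o(1).
$$

He can make this deviation in $G$ alone. Taking the supremum over $x$ gives $\liminf_T\bar U_1^T(\pi;G)\ge r(G)$.

Consequently, every limit point $\mu$ of $\mathbb E[\frac1T\sum_t x^t\otimes y^t\mid G]$ under $\pi$ satisfies $U_1(\mu;G)\ge r(G)$. Hence $U_2(\mu)\le\mathrm{ResVal}_2(G)$. ∎

### B.2 Proof of Theorem 4.1

The pair $(A,C)$ is a Nash equilibrium of both stage games, so always playing it is a PNE.

Now fix any PNE $\pi$. The ranges of $\mathrm P_1$'s utilities in the two games are disjoint, so he knows the game after round 1. In $G_2$ he can then switch to $A$ forever. Writing $x_B^t$ for the weight of $x^t$ on $B$, we obtain

$$
\mathbb E\Big[\sum_{t\le T}x_B^t\,\Big|\,G_2\Big]=o(T). \tag{10}
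$$

Let $\ell_t=1-x_A^ty_C^t$ be the weight on pairs other than $(A,C)$. Let $g_t=U_2(x^t,y^t)-\varepsilon$ and $L_t=0.3-U_1(x^t,y^t;G_1)$. Checking the four cells gives

$$
g_t\le x_B^t-\varepsilon\ell_t\le\ell_t,\qquad 0.1\,\ell_t\le L_t\le0.3\,\ell_t. \tag{11}
$$

It suffices to prove

$$
\mathbb E\Big[\sum_{t\le T}\ell_t\,\Big|\,G_2\Big]=o(T). \tag{12}
$$

Indeed, in $G_1$ player $\mathrm P_1$ can run $\pi_1$ on the feedback he would have received in $G_2$. He uses his own signal if $p_1<1$, and the signal $G_2$ if $p_1=1$. Given the signals fed to the algorithms, play then has the same law as in $G_2$, and each such pair of signals has positive probability in $G_2$. By (12), this deviation earns $0.3-o(1)$ in $G_1$. The PNE condition and (11) then give $\mathbb E[\sum_t\ell_t\mid G_1]=o(T)$. Play thus concentrates on $(A,C)$ in both games, which proves the theorem.

For algorithms that do not depend on $T$, (12) follows from Lemma B.2, (10) and (11).

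**Horizon-aware algorithms.** Deviations may now be chosen separately for each $T$. So the largest total gain from any deviation is $o(T)$, and all error terms below are uniform in the parameter $u$.

Even under bandit feedback, $\mathrm P_2$ can recover $x^t$, because her utility is strictly increasing in $x_B^t$. Likewise $\mathrm P_1$ can recover $y^t$ in $G_1$, where his utility is strictly increasing in $y_C^t$. The deviations below can therefore depend on the full history of mixed strategies.

Averaging over $\mathrm P_1$'s signal, let $\sigma_i$ be the conditional law of his next strategy given this history in $G_i$. It does not depend on $\mathrm P_2$'s signal or algorithm, because the signals are independent given the game. Consider three laws of her signal and the history:

- $P$ is the equilibrium law in $G_1$.
- $Q'$ is the equilibrium law in $G_2$.
- $Q$ is the law in $G_1$ when $\mathrm P_1$ uses $\sigma_2$.

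The laws $Q$ and $Q'$ differ only in the distribution of $s_2$. Since $p_2<1$, we have $cQ\le Q'\le Q/c$ for a constant $c>0$. In particular, (10) also holds under $Q$.

Take as reference the law in $G_1$ when $\mathrm P_1$ uses $(\sigma_1+\sigma_2)/2$ in every round. Let $\Lambda_t^1$ and $\Lambda_t^2$ be the densities of $P$ and $Q$ through round $t$. They are products of his one-round densities, so they depend only on the history. Set $\lambda_t=\Lambda_t^1/\Lambda_t^2$, with $\lambda_t=\infty$ if $\Lambda^2_t=0$.

Let $t_0=0$ if $p_1=1$, and $t_0=1$ otherwise. Then $\lambda_{t_0}\le K$ for a constant $K$ independent of $T$. In the first case $\lambda_0=1$, and in the second his signal has a bounded likelihood ratio. For $u\in[0,K]$, define

$$
\underline\lambda_t=\min_{t_0\le t'\le t}\lambda_{t'},\qquad
\tau_u=\inf\{t\ge t_0:\lambda_t\le u\},\qquad
I_t^u=\mathbf 1\{\tau_u<t\},
$$

$$
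\psi(u)=\frac1T\sum_t\mathbb E_Q[I_t^u\ell_t].
$$

All sums run over $t_0<t\le T$. We derive three inequalities.

*First,* $\mathrm P_2$ can switch to $C$ after $\tau_u$, which makes $g_t\ge0$ from then on. Hence

$$
(1-\varepsilon)\sum_t\mathbb E_P[I_t^ug_t]+\varepsilon\sum_t\mathbb E_{Q'}[I_t^ug_t]\ge-o(T).
$$

By (10) and (11), this gives

$$
\varepsilon^2c\,T\psi(u)\le(1-\varepsilon)\sum_t\mathbb E_P[I_t^ug_t]+o(T). \tag{13}
$$

*Second,* on the signal and the history through round $t$, the measure $N_t=P-\underline\lambda_tQ$ is nonnegative. Split $P=\underline\lambda_tQ+N_t$. Use $g_t\le x_B^t$, $\underline\lambda_t\le K$ and (10) on the first part, and $g_t\le10L_t$ on the second. Then

$$
\sum_t\mathbb E_P[I_t^ug_t]\le10\sum_t\int I_t^uL_t\,dN_t+o(T). \tag{14}
$$

*Third,* in $G_1$ player $\mathrm P_1$ can switch to $\sigma_2$ after $\tau_u$. On $\{\tau_u<t\}$, the resulting law has density $\lambda_{\tau_u}\Lambda_t^2\le u\Lambda_t^2$. The PNE condition gives

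$$
\sum_t\mathbb E_P[I_t^uL_t]\le u\sum_t\mathbb E_Q[I_t^uL_t]+o(T).
$$

Subtracting $\sum_t\mathbb E_Q[\underline\lambda_tI_t^uL_t]$ from both sides yields

$$
\sum_t\int I_t^uL_t\,dN_t\le\sum_t\mathbb E_Q\big[(u-\underline\lambda_t)I_t^uL_t\big]+o(T)\le0.3\,T\int_0^u\psi(w)\,dw+o(T). \tag{15}
$$

The last step uses (11), the telescoping bound $\sum_t(\underline\lambda_{t-1}-\underline\lambda_t)\le K$, and the identity $(u-\underline\lambda_{t-1})I_t^u=\int_0^uI_t^w\,dw$.

Combining (13)–(15),

$$
\psi(u)\le\frac{3}{\varepsilon^2c}\int_0^u\psi(w)\,dw+o(1)\qquad\text{uniformly for }u\in[0,K].
$$

The function $\psi$ is bounded and nondecreasing, so Grönwall's inequality gives $\psi(K)\le o(1)\cdot e^{3K/(\varepsilon^2c)}=o(1)$. Finally, $I_t^K=1$ for all $t>t_0$ and $Q'\le Q/c$, so (12) follows. ∎
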